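# Convergence of the balanced inverse iteration for higher eigenvalues of the $p$-Laplacian

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

Let $1<p<\infty$ and let $\Omega\subset\mathbb R^N$ be a connected open set of finite measure. Put
$$X=W_0^{1,p}(\Omega),\qquad \|u\|=\|\nabla u\|_p,\qquad R[u]=\frac{\|u\|^p}{\|u\|_p^p},\qquad \Phi(x)=|x|^{p-2}x .$$
A *$\lambda$-eigenfunction* is a nonzero $u\in X$ with $-\Delta_pu=\lambda\Phi(u)$. Call $u\in X$ *balanced* if $u^\pm\ne0$ and $R[u^+]=R[u^-]$.

Fix a continuous, strictly decreasing $\beta:[0,1]\to[0,1]$ with $\beta(0)=1$ and $\beta(1)=0$, and let $\alpha^*$ be its fixed point. A *run* of Algorithm A of Bobkov and Galimov [BG] is a sequence $u_0\in L^p$, $u_1,u_2,\dots\in X$ with
$$-\Delta_pu_{k+1}=\alpha_k(v_k^+)^{p-1}-\beta(\alpha_k)(v_k^-)^{p-1},\qquad v_k=u_k/\|u_k\|_p,$$
where $\alpha_k\in(0,1)$ is any number that makes $u_{k+1}$ balanced. The iteration is nonlinear even for $p=2$. Write $R_k=R[u_k]$ for $k\ge1$.

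### Previously known

Theorems 3.1 and 3.2 of [BG] assume that $u_0$ changes sign, is bounded, and is nonzero almost everywhere. They show that:

- runs exist, $R_k$ decreases to a higher eigenvalue $\lambda$, and $\alpha_k\to\alpha^*$;
- $(u_k)$ is precompact and its limit points are $\lambda$-eigenfunctions;
- the limit set is a point or has no isolated points, so the whole sequence converges if $\lambda$ is simple.

No rate is proved. Three questions are left open in [BG, Remarks 3.3–3.5]:

1. Is the hypothesis on the zero set of $u_0$ needed?
2. Does the whole sequence converge at a multiple eigenvalue?
3. Can convergence to $\lambda_2(\Omega,p)$ be guaranteed? The argument suggested there needs $\lambda_2$ to be isolated, which the authors report as apparently unproved for $p\neq2$, $N\ge2$.

For inverse iteration without balancing, Hynd and Lindgren [HL] prove whole-sequence convergence at the first eigenvalue, and Ercole [E] proves subsequential convergence in an abstract setting. I know of no later progress on the three questions, although I could not search the literature.

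### New results

All statements hold for every admissible choice of the $\alpha_k$. Constants may depend on the run.

**Theorem 1 (every $p$, every $\Omega$).**

(a) For every sign-changing $u_0\in L^p(\Omega)$, a balancing $\alpha_k$ exists at every step.

(b) In every run, $R_k$ decreases to an eigenvalue $\lambda\ge\lambda_2(\Omega,p)$. The sequence $(u_k)$ is precompact in $X$, and its limit set is a connected set of $\lambda$-eigenfunctions. For large $k$,
$$\|v_{k+1}-v_k\|^{\max(2,p)}+|\alpha_k-\alpha^*|^2\le C\,(R_{k-1}-R_{k+1}).\tag{1}$$

(c) The whole sequence converges in $X$ if $\sum_k(R_k-R_{k+1})^{1/2}<\infty$. This holds if $R_k-\lambda=O(k^{-1-\varepsilon})$ for some $\varepsilon>0$.

The hypothesis in (a) is also necessary, by the maximum principle.

**Theorem 2 ($p=2$, every $\Omega$, every multiplicity).** Every run converges in $X$ to an eigenfunction $u$. If $\lambda^+$ is the smallest eigenvalue larger than $\lambda$ and $\kappa=\lambda/\lambda^+$, then
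$$\|u_k-u\|+|\alpha_k-\alpha^*|\le C\kappa^k,\qquad R_k-\lambda\le C\kappa^{2k}.$$
The factor $\kappa$ cannot be improved in general.

Call an eigenvalue $\nu$ of the Dirichlet Laplacian, with eigenspace $V$, *homogeneous* if any two nonzero elements of $V$ agree up to a real factor and an isometry of $\Omega$. Simple eigenvalues are homogeneous, and so is the second eigenvalue of a ball.

**Theorem 3 ($p$ near 2).** Let $\Omega$ be a bounded smooth domain or a rectangular box. Let $\nu$ be a Laplace eigenvalue that is homogeneous or has multiplicity two. There is $\delta>0$ such that, for $|p-2|<\delta$:

(a) Every run with $|\lambda-\nu|<\delta$ converges in $X$.

(b) If $\nu$ is homogeneous, the convergence is geometric, and $-\Delta_p$ has at most one eigenvalue in $(\nu-\delta,\nu+\delta)$.

**Corollary 4.** Let $\Omega$ be as in Theorem 3. Fix $\Lambda$, and let $p$ be sufficiently close to $2$, depending on $\Omega$ and $\Lambda$.

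(a) If all Laplace eigenvalues $\le\Lambda$ have multiplicity at most two, every run with $\lambda\le\Lambda$ converges. This covers the disc for every $\Lambda$, and the unit square for $\Lambda<50\pi^2$.

(b) Suppose the second Laplace eigenvalue is homogeneous and $\Lambda$ lies strictly between it and the next distinct one. Then $\lambda_2(\Omega,p)$ is isolated, and every run with some $R_k\le\Lambda$ converges geometrically to a **second** eigenfunction of $-\Delta_p$. This includes every run started at a second Laplace eigenfunction.

Thus question 1 is settled completely. Question 2 is settled for $p=2$. Questions 2 and 3 are settled for $p$ near $2$ in the stated cases, which include continua of eigenfunctions. I do not prove whole-sequence convergence for arbitrary $(p,\Omega)$.

## 2. Standard tools

**(T1)** The embedding $X\subset L^p$ is compact. The solution $w\in X$ of $-\Delta_pw=h$ depends continuously and monotonically on $h\in L^{p'}$. Higher eigenfunctions change sign, and
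$$\lambda_1<\lambda_2=\inf_{u^\pm\ne0}\max\{R[u^+],R[u^-]\}.$$
See [BG] for references.

**(T2)** A nonzero nonnegative weak supersolution of $-\Delta_p w=0$ on a connected open set is locally bounded away from zero [Tr]. If it is $C^1$ on a closed ball, positive inside, and zero at a boundary point, then its gradient there is nonzero [V].

**(T3)** For $w\in X$, an $L^s$ bound on $\Delta_pw$ with $s$ large enough gives an $L^\infty$ bound on $w$, by Moser iteration. Bounds on $w$ and $\Delta_pw$ in $L^\infty$ give interior $C^{1,\gamma}$ bounds [D, To].

**(T4)** Let $A$ be symmetric, Lipschitz and uniformly elliptic, and let $W$ be bounded. A nonzero $H^1$ solution of $-\operatorname{div}(A\nabla y)=Wy$ in a ball cannot vanish to infinite order in the $L^2$ sense at an interior point [AKS, GL].

For scalars or vectors, define
$$\Psi(x)=|x|^{(p-2)/2}x,\qquad \Theta(x,y)=|x|^p-|y|^p-p\,\Phi(y)\cdot(x-y),\qquad \mathcal D(F,F')=\int_\Omega\Theta(F,F').$$
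The following standard equivalences hold with constants locally uniform in $p$ (see [DE]):
$$\begin{gathered}
\Theta(x,y)\asymp(\Phi(x)-\Phi(y))\cdot(x-y)\asymp(|x|+|y|)^{p-2}|x-y|^2\asymp|\Psi(x)-\Psi(y)|^2,\\
|\Phi(x)-\Phi(y)|\asymp(|x|+|y|)^{p-2}|x-y|.
\end{gathered}\tag{2}$$
We also use the shifted Young inequality [DE]:
$$|\Phi(x)-\Phi(y)|\,|z-y|\le\varepsilon\,\Theta(z,y)+C_\varepsilon\Theta(y,x).\tag{3}$$
Indeed, if $|z-y|\le M|x-y|$, the left side is at most $CM\Theta(y,x)$. Otherwise it is at most $CM^{-\min(1,p-1)}\Theta(z,y)$. Take $M$ large.

Finally, put $L_\rho w=-\Delta_pw-\rho\Phi(w)$. For $s,t\ge0$,
$$L_\rho(sw^+-tw^-)-t^{p-1}L_\rho w=(s^{p-1}-t^{p-1})L_\rho(w^+).\tag{4}$$

## 3. Proof of Theorem 1(a)

We keep the intermediate value argument of [BG] and give a new proof of the blow-up at the endpoints.

Let $v\in L^p$ change sign. Let $w_\alpha\in X$ solve
$$-\Delta_pw_\alpha=h_\alpha:=\alpha(v^+)^{p-1}-\beta(\alpha)(v^-)^{p-1}.$$
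The map $\alpha\mapsto w_\alpha$ is continuous, nondecreasing and never zero, and $w_0\le0\le w_1$. Hence
$$a:=\max\{\alpha:w_\alpha\le0\}<b:=\min\{\alpha:w_\alpha\ge0\},$$
and $w_\alpha$ changes sign for $a<\alpha<b$. As $\alpha\downarrow a$, we have $R[w_\alpha^-]\to R[w_a]<\infty$.

We claim that $R[w_\alpha^+]\to\infty$ as $\alpha\downarrow a$. The symmetric statement at $b$ has the same proof, and the intermediate value theorem then gives a balanced $w_\alpha$.

Suppose the claim fails. Then for some $\alpha_n\downarrow a$ the functions $z_n=w_{\alpha_n}^+/\|w_{\alpha_n}^+\|_p$ are bounded in $X$. Along a subsequence, $z_n\to z$ weakly in $X$, in $L^p$ and a.e., and $w_{\alpha_n}\to w_a$ a.e. The set $S=\{z>0\}$ has positive measure.

At almost every point where $w_a<0$, we have $z_n=0$ eventually. So $w_a=0$ and $\nabla w_a=0$ a.e. on $S$. Since $w_0<0$ a.e. by (T2), it follows that $0<a<1$.

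Test the equation of $w_a$ with $z\zeta$, where $\zeta\in C_c^\infty(\Omega)$. Since $\nabla(z\zeta)=0$ a.e. off $S$, we get $h_az=0$ a.e. Hence $v=0$ a.e. on $S$, and every $h_\alpha$ vanishes there. Also $w_{\alpha_n}\ge w_a=0$ on $S$, so $\nabla w_{\alpha_n}=\nabla w_{\alpha_n}^+$ a.e. on $S$. Therefore
$$\int\Phi(\nabla z_n)\cdot\nabla\psi=0\qquad\text{for all }\psi\in X\text{ vanishing a.e. off }S.$$

Fix $c>0$, and put $\eta=\min(z,c)$ and $\tau(t)=\min((t-c)^+,1)$. Taking $\psi=\eta\,\tau(z_n)$ gives
$$\int\eta\,|\nabla\tau(z_n)|^p\le\|z_n\|^{p-1}\,\|\tau(z_n)\nabla\eta\|_p .$$
The right side tends to $0$ by dominated convergence, because $\nabla\eta=0$ a.e. on $\{z\ge c\}$ and $\tau(z_n)\to0$ a.e. on $\{z<c\}$.

By weak lower semicontinuity, $\int\eta|\nabla\tau(z)|^p=0$. Since $\eta=c$ wherever $\tau(z)>0$, this gives $\tau(z)=0$, that is, $z\le c$. As $c$ was arbitrary, $z=0$. This contradicts $\|z\|_p=1$. ∎

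## 4. Proof of Theorem 1(b) and (c)

Put $q=\max(2,p)$. Write one step of the run as
$$-\Delta_pv_{k+1}=\mu_k\Phi(g_k),\qquad g_k=s_kv_k^+-t_kv_k^-,\qquad\|g_k\|_p=1,\tag{5}$$
with $\mu_k,s_k,t_k>0$. Then $1$ lies between $s_k$ and $t_k$, and
$$(s_k/t_k)^{p-1}=\alpha_k/\beta(\alpha_k),\qquad\|u_{k+1}\|_p=s_k^{-1}(\alpha_k/\mu_k)^{1/(p-1)}.\tag{6}$$

**Step 1: an energy identity.** By (5) and the definition of $\Theta$,
$$R[g_k]-R_{k+1}=\mathcal D(\nabla g_k,\nabla v_{k+1})+\mu_k\mathcal D(v_{k+1},g_k)\tag{7}$$
whenever $g_k\in X$. For $k\ge1$, balance gives $R[g_k]=R_k$. So $R_k$ decreases to some $\lambda$, and $\lambda\ge\lambda_2$ by (T1). Put
$$d_k=R_k-R_{k+1},\qquad e_k=R_k-\lambda.$$
Testing (5) with $v_{k+1}$ and with $g_k$ gives $R_{k+1}\le\mu_k\le R_k$. By (7), (2) and Hölder's inequality,
$$\|g_k-v_{k+1}\|^q+\|\Psi(g_k)-\Psi(v_{k+1})\|_2^2\le Cd_k.\tag{8}$$

**Step 2: compactness.** The $g_k$ are bounded in $X$, hence precompact in $L^p$. By (5), the $v_k$ are precompact in $X$. By (8), their limit points are $\lambda$-eigenfunctions, and these change sign. Thus $\|v_k^\pm\|_p\ge c>0$, and $s_k,t_k$ are bounded.

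Suppose $(v_k,s_k,t_k)\to(u,s,t)$ along a subsequence. By (8), $su^+-tu^-$ is also a $\lambda$-eigenfunction. Since $L_\lambda(u^+)\ne0$ by (T2), identity (4) gives $s=t$. Hence $s_k,t_k\to1$.

Next, $|\Delta_pv_{k+1}|\le C|v_k|^{p-1}$. For $\sigma\ge p$, test with $|w|^{\sigma-p}w$, where $w$ is a truncation of $v_{k+1}$. Sobolev's inequality gives
$$\|v_{k+1}\|_{\theta\sigma}\le C_\sigma\|v_k\|_\sigma$$
with a fixed $\theta>1$. Finitely many applications, followed by (T3), show that a tail of $(v_k)$ is precompact in $C^1_{\rm loc}(\Omega)$.

**Step 3: the size of the balancing correction.** We prove that, for large $k$,
$$|s_k-t_k|\le C(d_{k-1}+d_k)^{1/2}.\tag{9}$$
By compactness, it suffices to prove this along any subsequence with $v_k\to u$ in $X$ and in $C^1_{\rm loc}$.

Since $\Omega$ is connected, some ball in $\{u>0\}$ with closure in $\Omega$ touches $\{u=0\}$ at a point $x_0$. By (T2), $\nabla u(x_0)\ne0$. So on a small ball $U$ around $x_0$, a fixed directional derivative of $v_k$ is at least $c>0$ for large $k$. Consequently
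$$\int_U(|g_{k-1}|+|v_k|)^{p-2}+\int_U(|\nabla g_k|+|\nabla v_{k+1}|)^{p-2}\le C.\tag{10}$$
For $p\ge2$ this is Hölder's inequality. For $p<2$, use $|\nabla g_k|\ge c/2$ on $U$, and integrate $|v_k|^{p-2}$ along lines in the chosen direction, noting that $p-2>-1$.

By (T2) applied in $U$, there is $\zeta\in C_c^\infty(U)$ with $\langle L_\lambda(u^+),\zeta\rangle\ne0$. From (5),
$$\begin{aligned}
L_{R_k}v_k&=\mu_{k-1}\big(\Phi(g_{k-1})-\Phi(v_k)\big)+(\mu_{k-1}-R_k)\Phi(v_k),\\
L_{R_k}g_k&=-\operatorname{div}\big(\Phi(\nabla g_k)-\Phi(\nabla v_{k+1})\big)+(\mu_k-R_k)\Phi(g_k).
\end{aligned}$$
By (2), $|\Phi(x)-\Phi(y)|^2\le C(|x|+|y|)^{p-2}\Theta(x,y)$. So Cauchy–Schwarz, (7) and (10) give
$$|\langle L_{R_k}v_k,\zeta\rangle|\le Cd_{k-1}^{1/2},\qquad|\langle L_{R_k}g_k,\zeta\rangle|\le Cd_k^{1/2}.$$
Since $\langle L_{R_k}(v_k^+),\zeta\rangle\to\langle L_\lambda(u^+),\zeta\rangle\ne0$, identity (4) gives (9).

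**Step 4: conclusion.** We have
$$\|g_k-v_k\|+\|\Psi(g_k)-\Psi(v_k)\|_2\le C|s_k-t_k|.$$
The point $\alpha^*$ lies between $\alpha_k$ and $\beta(\alpha_k)$, so (6) gives $|\alpha_k-\alpha^*|\le C|s_k-t_k|$. With (8) and (9), this proves (1). Using (6) again, we obtain for large $k$
$$\|v_{k+1}-v_k\|\le Ce_{k-1}^{1/q},\qquad|\alpha_k-\alpha^*|+\Big|\|u_{k+1}\|_p-(\alpha^*/\lambda)^{\frac1{p-1}}\Big|\le Ce_{k-1}^{1/2}.\tag{11}$$
A precompact sequence whose steps tend to zero has a connected limit set. This proves (b).

The same estimates give $\|\Psi(v_{k+1})-\Psi(v_k)\|_2\le C(d_{k-1}+d_k)^{1/2}$. If $\sum d_k^{1/2}<\infty$, then $\Psi(v_k)$ converges in $L^2$, so $(v_k)$ has only one limit point. Finally,
$$\sum_{2^j\le k<2^{j+1}}d_k^{1/2}\le(2^je_{2^j})^{1/2},$$
which is summable in $j$ if $e_k=O(k^{-1-\varepsilon})$. This proves (c). ∎

We record a trapping argument of the usual Łojasiewicz type.

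**Lemma 5.** Let $u$ be a limit point of $(v_k)$, and let $\varepsilon,C_0>0$. Suppose $e_k\le C_0d_{k-1}$ for all large $k$ with $\|v_k-u\|<\varepsilon$. Then the run converges geometrically.

*Proof.* For such $k$, we have $e_k\le\theta e_{k-1}$ with $\theta=C_0/(1+C_0)$. Take $n$ large with $\|v_n-u\|<\varepsilon/2$. If $v_n,\dots,v_m$ lie in the $\varepsilon$-ball around $u$, then (11) gives
$$\|v_{m+1}-v_n\|\le Ce_{n-1}^{1/q}/(1-\theta^{1/q})<\varepsilon/2.$$
By induction, all later iterates stay in the ball. So $e_k$ decays geometrically, and (11) finishes the proof. ∎

## 5. Proof of Theorem 2

We combine (11) with the classical estimate for one linear inverse iteration step. Expand $g_k=\sum c_j\varphi_j$ in an $L^2$-orthonormal basis of eigenfunctions with eigenvalues $\nu_j$. Each $\nu_j$ satisfies $\nu_j\le\lambda$ or $\nu_j\ge\lambda^+$. In both cases
$$(\nu_j-\lambda)/\nu_j^2\le(\nu_j-\lambda)/(\lambda^+)^2.$$
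Hence
$$e_{k+1}=\mu_k^2\sum_j\frac{\nu_j-\lambda}{\nu_j^2}c_j^2\le\Big(\frac{\mu_k}{\lambda^+}\Big)^2(R[g_k]-\lambda)\le\kappa^2(1+e_k/\lambda)^2e_k.$$
Since $e_k\to0$, it decays geometrically. So $\prod_k(1+e_k/\lambda)^2<\infty$, and therefore $e_k\le C\kappa^{2k}$. Now (11) with $q=2$ gives convergence and the stated bounds.

For sharpness, take $\Omega=(0,1)^2$ and $u_0=\sin2\pi x\,(\sin\pi y+\sin2\pi y)$. Nonzero functions in $X$ that are odd about $x=1/2$ are balanced, so $\alpha_k=\alpha^*$ is admissible at every step. Then $u_k$ is proportional to
$$\sin2\pi x\,\big(\sin\pi y+(5/8)^k\sin2\pi y\big).$$
Here $\lambda=5\pi^2$ and $\lambda^+=8\pi^2$. ∎

## 6. Eigenfunctions for $p$ near 2

Linearizing at an eigenfunction $y$ produces the weights $|y|^{p-2}$ and $|\nabla y|^{p-2}$, which may degenerate or blow up. This section controls them.

From now on $\Omega$ is as in Theorem 3. Fix $r\in(1,2)$ so close to $2$ that $W^{1,r}\subset L^{r'}$ compactly on bounded Lipschitz domains. Along a sequence $p_n\to2$, the maps $\Phi$ and $\Psi$ are taken with exponent $p_n$. On a set of finite measure,
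$$\sup_n\int|F_n|^{p_n}<\infty\quad\Longrightarrow\quad\Phi(F_n)-F_n\to0\ \text{ and }\ \Psi(F_n)-F_n\to0\ \text{ in }L^r.\tag{12}$$
Indeed, the convergence is uniform where $|F_n|\le M$, and the remaining part is uniformly small for large $M$.

**Lemma 6.** Let $p_n\to2$. Let $y_n$ be $\lambda_n$-eigenfunctions of $-\Delta_{p_n}$ with $\|y_n\|_{p_n}=1$ and $\lambda_n\to\nu<\infty$. Then $\nu$ is a Laplace eigenvalue. Along a subsequence, there is an $L^2$-normalized Laplace $\nu$-eigenfunction $y$ such that
$$y_n\to y\ \text{ in }L^{r'},\qquad \Psi(y_n)\to y\ \text{ and }\ \Psi(\nabla y_n)\to\nabla y\ \text{ in }L^2.$$

*Proof.* Take a limit $y$, weak in $W_0^{1,r}$ and strong in $L^{r'}$. By Vitali's theorem, $\Psi(y_n)\to y$ in $L^2$, so $\|y\|_2=1$. By (12), $-\Delta y=\nu y$ and $\Psi(\nabla y_n)\rightharpoonup\nabla y$ in $L^2$. Since $\partial\Omega$ is Lipschitz, $y\in W_0^{1,r}\cap H^1=H_0^1$. Finally,
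$$\|\Psi(\nabla y_n)\|_2^2=\lambda_n\to\nu=\|\nabla y\|_2^2,$$
so this convergence is strong. ∎

**Proposition 7.** For the subsequence in Lemma 6, there is $\eta>0$ such that
$$\limsup_n\int_\Omega\big(|y_n|^{-\eta}+|\nabla y_n|^{-\eta}\big)<\infty.$$

The proof propagates a doubling inequality by compactness, as in L. Simon's three-annulus argument and in [LS]. It ends with the stopping-time argument of John and Strömberg [S].

*Proof.* It suffices to work near each $x_0\in\overline\Omega$.

**Step 0: removing the boundary.** In suitable coordinates on a ball $O$ centered at $x_0$, the function $y_n$, extended if necessary, solves
$$-\operatorname{div}\big(\omega\,(G\nabla y_n\cdot\nabla y_n)^{(p_n-2)/2}G\nabla y_n\big)=\lambda_n\omega\,\Phi(y_n).\tag{13}$$
Here $G$ is symmetric and uniformly positive definite, $\omega\ge c>0$, and both are Lipschitz.

At interior points, take $G=I$ and $\omega=1$. For a box, do the same after odd reflections. At a smooth boundary point, use boundary normal coordinates, with inverse metric $G=\operatorname{diag}(G',1)$ and volume density $\omega$. Extend $G,\omega$ evenly and $y_n$ oddly. Then (13) holds across the boundary, because the even part of a test function contributes zero and its odd part is admissible on each side.

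The limit $y$ solves (13) with exponent $2$ and eigenvalue $\nu$. It is not identically zero on $O$, because it is analytic in $\Omega$.

We treat two cases together:

- the *scalar case*, $Y_n=\Psi(y_n)$ and $Y=y$;
- the *gradient case*, $Y_n=\Psi(\nabla y_n)$ and $Y=\nabla y$.

In both, $Y_n\to Y$ in $L^2(O)$ by Lemma 6 and Vitali's theorem. For $x$ in a smaller concentric ball $O'$ and small $\rho$, define
$$m_n(x,\rho)^2=\frac1{|B_1|}\int_{B_1}\big|Y_n(x+\rho\,G(x)^{1/2}\xi)\big|^2\,d\xi,$$
and define $m(x,\rho)$ from $Y$ in the same way.

**Step 1: blow-ups are harmonic.** Let $n_j\to\infty$, $\rho_j\to0$ and $x_j\in O'$, with $m_{n_j}(x_j,\rho_j)>0$. Put $S_j=G(x_j)^{1/2}$ and
$$H_j(\xi)=Y_{n_j}(x_j+\rho_jS_j\xi)\big/m_{n_j}(x_j,\rho_j).$$
We claim that a subsequence of $H_j$ converges in $L^2_{\rm loc}(B_1)$ to a harmonic function or a vector of harmonic functions. We pass to subsequences freely and write $p_j$ for $p_{n_j}$.

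Let $h_j(\xi)=c_jy_{n_j}(x_j+\rho_jS_j\xi)-a_j$, with constants $c_j>0$ and $a_j$ chosen as follows. In the scalar case, $a_j=0$ and $H_j=\Psi(h_j)$. In the gradient case, $h_j$ has mean zero on $B_1$ and $H_j=\Psi(S_j^{-1}\nabla h_j)$. By (13),
$$-\operatorname{div}J_j=f_j:=\lambda_{n_j}\Phi\big(\varepsilon_j(h_j+a_j)\big),\qquad\varepsilon_j=\rho_j^{p_j/(p_j-1)}\to0,$$
where the rescaled flux satisfies $|J_j-\Phi(\nabla h_j)|\le o(1)|\nabla h_j|^{p_j-1}$ uniformly.

The integrals of $|\nabla h_j|^{p_j}$ are locally bounded. This is Caccioppoli's inequality in the scalar case and the normalization in the gradient case. So $h_j\to h$ weakly in $W^{1,r}_{\rm loc}$ and strongly in $L^{r'}_{\rm loc}$. By (12), $J_j\rightharpoonup\nabla h$ in $L^r_{\rm loc}$ and $\Psi(\nabla h_j)\rightharpoonup\nabla h$ in $L^2_{\rm loc}$.

For a fixed nonnegative bump function $\zeta$, the equation shows that $\int f_j\zeta$ is bounded. Since $\varepsilon_jh_j\to0$ in $L^{r'}_{\rm loc}$ and $\nu>0$, the numbers $\varepsilon_ja_j$ are bounded. Thus $f_j$ tends in $L^r_{\rm loc}$ to a constant $f$, and $-\Delta h=f$.

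In the scalar case, $f=0$ and $H_j\to h$, which proves the claim. In the gradient case, testing with $\zeta h_j$ for any $\zeta\in C_c^\infty(B_1)$ gives
$$\int\zeta|\nabla h_j|^{p_j}\to\int f\zeta h-\int h\nabla h\cdot\nabla\zeta=\int\zeta|\nabla h|^2.$$
So $\Psi(\nabla h_j)\to\nabla h$ strongly in $L^2_{\rm loc}$. By Vitali's theorem, $H_j\to(\lim S_j)^{-1}\nabla h$. This limit is harmonic because $\Delta h$ is constant.

**Step 2: doubling at all small scales.** The function $Y$ does not vanish to infinite order at $x_0$. In the scalar case this is (T4). If $\nabla y$ vanished to infinite order, testing the equation with a bump at scale $\rho$ would make a weighted mean of $y$ smaller than every power of $\rho$. By Poincaré's inequality, $y$ would then vanish to infinite order too.

Hence there is $K>1$ with $0<m(x_0,\rho)<Km(x_0,\rho/2)$ for some arbitrarily small $\rho$. Enlarge $K$ so that it is not an integer power of $2$. Call $(n,x,\rho)$ *good* if
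$$0<m_n(x,\rho)\le Km_n(x,\rho/2).$$

We claim that for large $n$, small $\rho$ and all $x\in O'$, if $(n,x,\rho)$ is good then so is $(n,x,\rho/2)$. Otherwise Step 1 yields a harmonic $H$ whose root mean squares $M(t)$ over $B_t$ satisfy
$$M(1)\le1\le KM(\tfrac12),\qquad M(\tfrac12)\ge KM(\tfrac14).\tag{14}$$
Expansion in homogeneous harmonic polynomials gives $M(t)^2=\sum_{i\ge0}\gamma_it^{2i}$ with $\gamma_i\ge0$. By Cauchy–Schwarz, $M(\frac12)^2\le M(1)M(\frac14)$, and (14) forces equality. So exactly one $\gamma_i$ is nonzero. Then (14) gives $K=2^i$, a contradiction.

Now fix a small $\rho_1$ with $0<m(x_0,\rho_1)<Km(x_0,\rho_1/2)$. Since $Y_n\to Y$ in $L^2$, the triple $(n,x,\rho_1)$ is good for all large $n$ and all $x$ in a neighborhood $O''$ of $x_0$. By induction, so is $(n,x,2^{-i}\rho_1)$ for every $i\ge0$.

**Step 3: integrability.** For a small cube $Q\subset O''$ with center $x$, choose $\rho=2^{-i}\rho_1$ comparable to its side, with $Q\subset x+\rho G(x)^{1/2}B_{1/2}$. For $T>0$, put
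$$c_Q=\log m_n(x,\rho),\qquad E_Q=Q\cap\big\{\,\big|\log|Y_n|-c_Q\big|>T\,\big\},$$
where zeros of $Y_n$ in $Q$ count as points of $E_Q$.

There is $T$ such that $|E_Q|\le2^{-N-2}|Q|$ for all large $n$ and all sufficiently small $Q$. Otherwise take counterexamples with $T=j$, $n_j\to\infty$ and sides tending to zero. By Steps 1 and 2, $H_j\to H$ in measure on $B_{1/2}$, where $H$ is harmonic and not identically zero. So $H\ne0$ a.e., and the measure of $B_{1/2}\cap\{|\log|H_j||>j\}$ tends to zero. This is a contradiction.

Given such a cube $Q$, select its maximal dyadic subcubes $Q'$ in which $E_Q$ has density greater than $2^{-N-1}$. They cover $E_Q$ up to a null set and have total measure at most $|Q|/2$. By maximality, $E_Q$ has density at most $1/2$ in each $Q'$. So $Q'\setminus(E_Q\cup E_{Q'})$ is nonempty, and $|c_{Q'}-c_Q|\le2T$.

Iterating this selection from a fixed small cube $Q_0$ centered at $x_0$ gives
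$$\big|Q_0\cap\{\,|\log|Y_n|-c_{Q_0}|>2iT\,\}\big|\le2^{-i}|Q_0|\qquad(i\ge1).$$
The number $c_{Q_0}$ has a finite limit as $n\to\infty$. Hence a fixed negative power of $|Y_n|$ has bounded integral over $Q_0$. A finite cover of $\overline\Omega$ completes the proof. ∎

## 7. Proof of Theorem 3 and Corollary 4

Let $P$ be the $L^2$-orthogonal projection onto the Laplace eigenspace $V$ of $\nu$. Let $P_-$ be the projection onto the sum of the lower eigenspaces. Their ranges are finite-dimensional and consist of functions smooth on $\overline\Omega$ and zero on $\partial\Omega$. In particular, both extend boundedly from $L^1$ to $C^1(\overline\Omega)$.

### A stability estimate

**Lemma 8.** There are $\delta\in(0,1)$ and $C_1$ with the following properties. Let $|p-2|<\delta$ and $|\lambda-\nu|<\delta$, and let $y$ be a $\lambda$-eigenfunction with $\frac18\le\|y\|_p\le8$.

(i) We have $\frac12\|y\|_p\le\|Py\|_2\le2\|y\|_p$ and $\int|y|^{p-2}\le C_1$.

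(ii) Let $w\in X$ satisfy $\|w\|_p=1$, $R[w]\le\nu+1$ and $Pw=Py$. Put $\phi=w-y$ and $\psi=\phi-2P_-\phi$. Then
$$Z^2:=\mathcal D(\nabla w,\nabla y)+\mathcal D(w,y)+\|\phi\|_p^2\le C_1\langle L_\lambda w,\psi\rangle.\tag{15}$$

*Proof.* Suppose the lemma fails for $\delta=1/n$ and $C_1=n$, for every $n\geq2$. Along a subsequence, Lemma 6 and Proposition 7 give (i) for large $n$. So (ii) fails for some $y_n,w_n$, and then $\phi_n\ne0$. Define the symmetric matrix and the scalar
$$A_n=\int_0^1\Phi'(\nabla y_n+t\nabla\phi_n)\,dt,\qquad b_n=\int_0^1\Phi'(y_n+t\phi_n)\,dt.$$
Since $L_{\lambda_n}y_n=0$,
$$\langle L_{\lambda_n}w_n,\psi_n\rangle=\int A_n\nabla\phi_n\cdot\nabla\psi_n-\lambda_n\int b_n\phi_n\psi_n.\tag{16}$$

We have $\Phi'(\xi)=|\xi|^{p-2}(I+O(|p-2|))$. Also, if $|\xi|+|\xi'|=1$, then $\big|t-|\xi|\big|\le|(1-t)\xi+t\xi'|\le1$. It follows that, uniformly,
$$A_n=W_n^{p_n-2}(I+o(1)),\qquad W_n=|\nabla y_n|+|\nabla w_n|.$$
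By Proposition 7, $\int(W_n+W_n^{-\eta})$ is bounded. Hence $A_n^{\pm1/2}\to I$ in every $L^s$ with $s<\infty$. In the same way, $b_n\to1$ in every such $L^s$.

Put $\ell_n^2=\int A_n\nabla\phi_n\cdot\nabla\phi_n$ and $\chi_n=\phi_n/\ell_n$. The field $A_n^{1/2}\nabla\chi_n$ has $L^2$ norm one. By Hölder's inequality, it differs from both $\nabla\chi_n$ and $A_n\nabla\chi_n$ by $o(1)$ in $L^r$. Along a subsequence, therefore, $\chi_n\to\chi$ weakly in $W_0^{1,r}$ and strongly in $L^{r'}$, with
$$\chi\in H_0^1,\qquad\|\nabla\chi\|_2\le1,\qquad P\chi=0.$$
Together with (2), this shows that $Z_n^2/\ell_n^2$ is bounded.

Write $\mathcal Q(f)=\|\nabla f\|_2^2-\nu\|f\|_2^2$. By (16),
$$\ell_n^{-2}\langle L_{\lambda_n}w_n,\psi_n\rangle\longrightarrow\big(1-\|\nabla\chi\|_2^2\big)+\mathcal Q(\chi-P_-\chi)-\mathcal Q(P_-\chi).$$
This limit equals $1$ if $\chi=0$. It is also positive if $\chi\ne0$, because $\mathcal Q$ is positive definite on the eigenspaces above $\nu$ and negative definite on those below. So (15) holds with $C_1=n$ for large $n$, a contradiction. ∎

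By scaling, the bounds on $\|Py\|_2$ in (i) hold for all $\lambda$-eigenfunctions. In the setting of (ii), we also have
$$R[w]-\lambda=\mathcal D(\nabla w,\nabla y)-\lambda\mathcal D(w,y),$$
and hence
$$|R[w]-\lambda|\le CZ^2,\qquad\|\psi\|_p+\|P_-\phi\|_\infty\le CZ,\tag{17}$$
with $C$ independent of $p$.

### The decay inequality

Fix $p$ with $|p-2|<\delta$ and a run with $|\lambda-\nu|<\delta$.

**Lemma 9.** There is $C_0$ such that $e_{k+1}\le C_0d_k$ for every large $k$ for which $Pv_{k+1}=Py$ for some $\lambda$-eigenfunction $y$.

*Proof.* Put $w=v_{k+1}$. The iterates approach the set of normalized $\lambda$-eigenfunctions. So for large $k$, Lemma 8(i) gives $\frac14\le\|Pw\|_2\le4$, and then $\frac18\le\|y\|_p\le8$. Also $R[w]\le\nu+1$. Thus (15) and (17) apply. By (5),
$$L_\lambda w=\lambda\big(\Phi(g_k)-\Phi(w)\big)+(\mu_k-\lambda)\Phi(g_k).$$
The last term, paired with $\psi$, is at most $Ce_kZ$.

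For the first term, put $z=w-\psi=y+2P_-\phi$. By (2),
$$\mathcal D(z,w)\le C\mathcal D(z,y)+C\mathcal D(w,y)\le C\|P_-\phi\|_\infty^2\int(|y|+|z|)^{p-2}+CZ^2\le CZ^2.$$
The integral here is bounded by Lemma 8(i) if $p<2$, and by Hölder's inequality if $p\ge2$. Now (3) and (7) give
$$\int|\Phi(g_k)-\Phi(w)|\,|\psi|\le C\varepsilon Z^2+C_\varepsilon d_k.$$
Insert both bounds into (15) and take $\varepsilon$ small. This yields $Z^2\le C(d_k+e_k^2)$, so $e_{k+1}\le C(d_k+e_k^2)$ by (17). Since $e_k=e_{k+1}+d_k\to0$, the quadratic term can be absorbed. ∎

### Proof of Theorem 3

**The homogeneous case.** The projection $P$ commutes with the isometries of $\Omega$, and it is nonzero on $\lambda$-eigenfunctions. By homogeneity, every nonzero element of $V$ is therefore $Py$ for some $\lambda$-eigenfunction $y$. So Lemma 9 applies for all large $k$, and Lemma 5 gives geometric convergence.

Now let $\lambda,\lambda'$ be any two eigenvalues in $(\nu-\delta,\nu+\delta)$. Take a normalized $\lambda'$-eigenfunction $w$ and a $\lambda$-eigenfunction $y$ with $Py=Pw$. Then $\frac14\le\|y\|_p\le4$ and $L_\lambda w=(\lambda'-\lambda)\Phi(w)$. By (15) and (17),
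$$Z\le C|\lambda'-\lambda|,\qquad\text{so}\qquad|\lambda'-\lambda|\le C|\lambda'-\lambda|^2,$$
with $C$ independent of $p$. After decreasing $\delta$, this forces $\lambda'=\lambda$.

**Multiplicity two.** We use the idea of Hale and Raugel [HR] that a single degenerate direction cannot prevent convergence. Suppose the connected limit set $\mathcal V$ of $(v_k)$ has more than one point.

Two $\lambda$-eigenfunctions with the same projection coincide. Indeed, scale both so that one has $L^p$ norm one, and apply (15), whose right side is then zero. Hence the continuous map
$$u\mapsto Pu/\|Pu\|_2$$
from $\mathcal V$ to the unit circle of $V$ is injective. Its image is connected and has more than one point, so it contains an open arc.

Choose $u\in\mathcal V$ mapped into this arc. For every $w$ near $u$, we have $Pw=Py$ for some positive multiple $y$ of an element of $\mathcal V$. By Lemma 9, the hypothesis of Lemma 5 holds at $u$. So the run converges, contradicting the assumption on $\mathcal V$.

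Thus $\mathcal V$ is a single point, and $(u_k)$ converges by (11). ∎

### Proof of Corollary 4

By Lemma 6, for $p$ close to $2$ every eigenvalue of $-\Delta_p$ in $[0,\Lambda]$ lies arbitrarily close to one of the finitely many Laplace eigenvalues in $[0,\Lambda]$. So (a) follows from Theorem 3. The disc has only simple and double eigenvalues, by Siegel's theorem on zeros of Bessel functions. The first eigenvalue of the unit square with multiplicity above two is $50\pi^2$.

For (b), the first Laplace eigenvalue is simple and the second is homogeneous. By Theorem 3(b), $-\Delta_p$ has at most two eigenvalues in $[0,\Lambda]$.

Let $\varphi$ be a second Laplace eigenfunction. As $p\to2$, both $R[\varphi^+]$ and $R[\varphi^-]$ tend to the second Laplace eigenvalue, uniformly over normalized $\varphi$. So by (T1),
$$\lambda_1(\Omega,p)<\lambda_2(\Omega,p)\le\max R[\varphi^\pm]<\Lambda.$$
Hence $\lambda_1(\Omega,p)$ and $\lambda_2(\Omega,p)$ are the only eigenvalues in $[0,\Lambda]$, and $\lambda_2(\Omega,p)$ is isolated. A run with some $R_k\le\Lambda$ must have $\lambda=\lambda_2(\Omega,p)$, and it converges geometrically by Theorem 3(b). If $u_0=\varphi$, then (7) gives $R_1\le R[g_0]\le\max R[\varphi^\pm]<\Lambda$. ∎

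## References

- [AKS] N. Aronszajn, A. Krzywicki, J. Szarski, Ark. Mat. 4 (1962).
- [BG] V. Bobkov, T. Galimov, *Inverse iteration method for higher eigenvalues of the $p$-Laplacian*, arXiv:2504.12836.
- [D] E. DiBenedetto, Nonlinear Anal. 7 (1983).
- [DE] L. Diening, F. Ettwein, Forum Math. 20 (2008).
- [E] G. Ercole, Bull. Braz. Math. Soc. 49 (2018).
- [GL] N. Garofalo, F.-H. Lin, Comm. Pure Appl. Math. 40 (1987).
- [HL] R. Hynd, E. Lindgren, Proc. Amer. Math. Soc. 144 (2016).
- [HR] J. Hale, G. Raugel, Z. Angew. Math. Phys. 43 (1992).
- [LS] F.-H. Lin, Z. Shen, *Nodal sets and doubling conditions in elliptic homogenization*, Acta Math. Sin. (Engl. Ser.) 35 (2019).
- [S] J.-O. Strömberg, Indiana Univ. Math. J. 28 (1979).
- [To] P. Tolksdorf, J. Differential Equations 51 (1984).
- [Tr] N. Trudinger, Comm. Pure Appl. Math. 20 (1967).
- [V] J. L. Vázquez, Appl. Math. Optim. 12 (1984).
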